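\documentclass[letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newtheorem{assum}{Assumption}
\renewcommand{\theassum}{\Alph{assum}}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\pv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A Short Proof of the Central Limit Theorem\\ for Individual-Based Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
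\maketitle

\begin{abstract}
We give a short proof of Remenik's central limit theorem for systems of agents with
pairwise interactions on a general type space. Up to a small error, the fluctuations are a
fixed linear function of their noise. A finite-dimensional approximation then gives
convergence in the required Hilbert space. Four of the seven original function spaces
suffice, and we need no infinite-dimensional tightness criterion, no subsequences and no
Yamada--Watanabe argument. The original statement omits a continuity condition that its
proof uses. We give a counterexample, and we prove the theorem under a condition that is
also necessary for its conclusion.
\end{abstract}

\section{Introduction}

Consider $N$ agents, each carrying a type in a Polish space $W$. An agent may change its
type on its own, and two agents may meet and change their types together, at rates that
depend on the empirical distribution $\nu^N_t$ of the types. For large $N$, $\nu^N_t$ is
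close to the solution $\nu_t$ of a kinetic equation. The main theorem of \citet{rem},
Theorem~2 there, states that the fluctuations
\[\sigma^N_t=\sqrt N\,(\nu^N_t-\nu_t)\]
converge, in the dual of a Hilbert space of test functions, to the solution of a linear
equation driven by Gaussian noise.

Our aim is to prove that theorem by a shorter route. We write
$\sigma^N=\Phi X^N+O_P(N^{-1/2})$, where $X^N$ is essentially the initial fluctuation plus
a martingale, and $\Phi$ is a deterministic linear map. The identity holds in a norm that
is too weak, but $\sigma^N$ is bounded in a much stronger one. One elementary lemma turns
such a bound, together with convergence on finitely many test functions, into convergence
in the Hilbert space. We apply it first to $X^N$ and then to $\sigma^N$. Uniqueness in law
follows from the formula for $\Phi$.

The statement needs one correction. Step~3 of the original proof uses the weak convergence
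of $\nu^N_t$ to pass to the limit in the quadratic variation of the noise. However, the
jump kernels are only assumed measurable in the types of the jumping agents, and
Example~\ref{ex:counter} shows that the theorem is false in this generality. We prove it
for continuous kernels, and also for measurable kernels when the initial types are
independent and identically distributed. More generally, we prove it whenever the
quadratic variation has the claimed limit (Theorem~\ref{thm:clt}), and we show that this
condition is necessary (Proposition~\ref{prop:nec}). So every instance in which the
original conclusion is true is covered. The law of large numbers that we need
(Theorem~\ref{thm:lln}) is proved here as well.

The original proof follows \citet{mel}, who builds on the Sobolev embedding method of
\citet{met}. It establishes tightness by the criteria of Aldous and Rebolledo, identifies
the limit points, and adapts the Yamada--Watanabe theorem. The same Sobolev embeddings are
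used for mean field games by \citet{dlr}. Other routes for related models go through
generators \citep{kol} or backward equations \citep{pw}. We keep from M\'el\'eard and
Remenik the linearization of the drift and the a priori estimate, in which the martingale
is bounded in a Hilbert norm and Gronwall's Lemma is applied in a Banach norm. The use of a
linear solution map is Kurtz's argument for finitely many types \citep[Chapter~11]{ek};
see \citet{tan} and \citet{cdfm} for a related approach to diffusions. Our lemma is a form
of the flat concentration principle of \citet{dea}, and our proof of Theorem~\ref{thm:lln}
is the series argument of \citet{kac} and \citet{mck}. What we add is the combination of
these tools in Remenik's setting, together with the corrected statement.

Section~\ref{sec:model} describes the model. Sections~\ref{sec:lln} and~\ref{sec:clt} state
the two limit theorems, and Section~\ref{sec:proofs} proves them.

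\section{Description of the Model}\label{sec:model}

Let $\cp$ be the set of probability measures on $W$, with the weak topology, and write
$\br\mu\varphi=\int\varphi\,d\mu$. We are given measurable kernels $\Gamma(w,z,dw')$ and
$\Lambda(w_1,w_2,z,dw_1'\otimes dw_2')$, with total masses at most $\bar\gamma>0$ and
$\bar\lambda>0$. When the empirical distribution is $\mu$, the agents move as follows:
\begin{itemize}[itemsep=0pt]
\item An agent of type $w$ moves to $dw'$ at rate $\int\Gamma(w,z,dw')\,\mu(dz)$.
\item An ordered pair of distinct agents, of types $w_1,w_2$, moves to
$dw_1'\otimes dw_2'$ at rate $N^{-1}\int\Lambda(w_1,w_2,z,dw_1'\otimes dw_2')\,\mu(dz)$.
\end{itemize}

Each jump adds $\zeta/N$ to $\nu^N_t$, where $\zeta$ is a signed measure of total variation
at most $4$. To treat both mechanisms at once, define a finite measure $R_\mu(d\zeta)$ by
\begin{align*}
\int g\,dR_\mu={}&\int g(\delta_{w'}-\delta_w)\,\Gamma(w,z,dw')\,\mu(dz)\,\mu(dw)\\
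&+\int g(\delta_{w_1'}+\delta_{w_2'}-\delta_{w_1}-\delta_{w_2})\,
\Lambda(w_1,w_2,z,dw_1'\otimes dw_2')\,\mu(dz)\,\mu(dw_2)\,\mu(dw_1).
\end{align*}
Let $S_\mu$ be given by the second term alone, with $\delta_{w_1}(dw_2)$ in place of
$\mu(dw_2)$. Then $\nu^N_t$ jumps from $\mu$ to $\mu+\zeta/N$ at rate $NR^N_\mu(d\zeta)$,
where
\[0\le R^N_\mu=R_\mu-N^{-1}S_\mu\le R_\mu .\]
The term $S_\mu$ removes the meetings of an agent with itself. The formulas in \citet{rem}
keep these meetings, which amounts to setting $S_\mu=0$ below. We also put
\begin{gather*}
\Gamma\varphi(w;z)=\int(\varphi(w')-\varphi(w))\,\Gamma(w,z,dw'),\\
\Lambda\varphi(w_1,w_2;z)=\int\big(\varphi(w_1')+\varphi(w_2')-\varphi(w_1)-\varphi(w_2)\big)\,
\Lambda(w_1,w_2,z,dw_1'\otimes dw_2').
\end{gather*}

\section{Law of large numbers for $\nu^N_t$}\label{sec:lln}

Fix $T>0$ and $\nu_0\in\cp$, and let $B(\mu)=\int\zeta\,R_\mu(d\zeta)$. The kinetic
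equation is
\begin{equation}\label{eq:kin}
\br{\nu_t}\varphi=\br{\nu_0}\varphi+\int_0^t\br{B(\nu_s)}\varphi\,ds
\qquad\text{for bounded measurable $\varphi$.}
\end{equation}
With $c=\bar\gamma+2\bar\lambda$, the map $\mu\mapsto\mu+B(\mu)/c$ sends $\cp$ to itself
and is Lipschitz in total variation. Picard iteration for
$\nu_t=e^{-ct}\nu_0+\int_0^te^{-c(t-s)}(c\nu_s+B(\nu_s))\,ds$ therefore shows that
\eqref{eq:kin} has a unique solution in $\cp$, which is $C^1$ in total variation.

We consider two situations, each with its own class $\cf_k$ of functions on $W^k$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The kernels $\Gamma$ and $\Lambda$ are weakly continuous, jointly in their arguments,
and $\nu^N_0\Rightarrow\nu_0$ in $\cp$. Here $\cf_k$ consists of the bounded continuous
functions.
\item The initial types are independent with law $\nu_0$. Here $\cf_k$ consists of the
bounded measurable functions.
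\end{enumerate}

\begin{teo}\label{thm:lln}
Under \textup{(a)} or \textup{(b)}, for every $k\ge1$ and $f\in\cf_k$,
\[\ee\sup_{t\le T}\big|\br{(\nu^N_t)^{\otimes k}-\nu_t^{\otimes k}}f\big|\longrightarrow0 .\]
\end{teo}

\section{Central limit theorem for $\nu^N_t$}\label{sec:clt}

\subsection{General setting}

We write $D(E)$ for $D([0,T],E)$ with the Skorohod topology, and
$\|x\|^*_E=\sup_{t\le T}\|x_t\|_E$. The notation $O_P(1)$ means bounded in probability as
$N\to\infty$. The spaces below are numbered as in \citet{rem}.

\begin{assum}\label{as:A}
There are Banach spaces $\cc_0,\cc_2$ and separable Hilbert spaces $\ch_1,\ch_3$ of
measurable functions on $W$, a measurable weight $\rho\ge1$ and a number $p\in(1,2]$ such
that:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item There are continuous embeddings
$\cc_0\hookrightarrow\ch_1\hookrightarrow\cc_2\hookrightarrow\ch_3$. The first has dense
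range and the second is compact.
\item $|\varphi|\le C\|\varphi\|_{\ch_3}\,\rho$ for $\varphi\in\ch_3$. Each
$\varphi\in\cc_0$ is continuous and satisfies $|\varphi|^p\le C_\varphi\,\rho$.
\end{enumerate}
\end{assum}

For $\mu_1,\mu_2\in\cp$ with $\br{\mu_i}{\rho^2}<\infty$, define
\begin{align*}
J_{\mu_1,\mu_2}\varphi(z)={}&\int\Gamma\varphi(w;z)\,\mu_1(dw)+\int\Gamma\varphi(z;x)\,\mu_2(dx)
+\iint\Lambda\varphi(w_1,w_2;z)\,\mu_1(dw_1)\,\mu_1(dw_2)\\
&+\iint\Lambda\varphi(w,z;x)\,\mu_1(dw)\,\mu_2(dx)
+\iint\Lambda\varphi(z,w;x)\,\mu_2(dw)\,\mu_2(dx).
\end{align*}

\begin{assum}\label{as:B}
For some constant $C$:
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $\int\rho^2(w')\,\Gamma(w,z,dw')\le C(\rho^2(w)+\rho^2(z))$, and
\[\int(\rho^2(w_1')+\rho^2(w_2'))\,\Lambda(w_1,w_2,z,dw_1'\otimes dw_2')
\le C(\rho^2(w_1)+\rho^2(w_2)+\rho^2(z)).\]
\item Every $J_{\mu_1,\mu_2}$ is an operator of norm at most $C$ on $\cc_0$ and on $\cc_2$.
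\item $\|(J_{\mu_1,\mu_2}-J_{\mu_3,\mu_4})\varphi\|_{\cc_0}\le
C\|\varphi\|_{\cc_0}\big(\|\mu_1-\mu_3\|_{\cc_2'}+\|\mu_2-\mu_4\|_{\cc_2'}\big)$.
\end{enumerate}
\end{assum}

On the initial condition we assume that
\begin{equation}\label{eq:ini}
\sigma^N_0\Rightarrow\sigma_0\ \text{ in }\ch_1',\qquad
\|\sigma^N_0\|_{\cc_2'}=O_P(1),\qquad
\sup_N\ee\br{\nu^N_0+\nu_0}{\rho^2}<\infty .
\end{equation}

\begin{remark}
All of this is contained in the setting of Theorem~2 of \citet{rem}. Take $\rho=\rho_4$,
discard $\ch_2$, $\cc_3$ and $\ch_4$, and decrease $p$ if necessary. The last bound in (A2)
follows from $|\varphi|\le C_\varphi\rho_1$ and $\rho_1^p\le C\rho_4$. The density in (A1)
is equivalent to the injectivity of the embedding $\ch_1'\hookrightarrow\cc_0'$ used there,
through which an equation in $\cc_0'$ determines a process in $\ch_1'$.
\end{remark}

\subsection{Statement of the theorem}

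Put $J_t=J_{\nu_t,\nu_t}$ and $Q_\mu(\varphi)=\int\br\zeta\varphi^2R_\mu(d\zeta)$. The
limiting equation is
\begin{equation}\label{eq:sde}
\sigma_t=\sigma_0+\int_0^tJ_s^*\sigma_s\,ds+Z_t ,
\end{equation}
with a Bochner integral in $\cc_0'$. Here $Z$ is a continuous centered Gaussian process in
$\cc_0'$, independent of $\sigma_0$, with
\[\ee\big[Z_s(\varphi)Z_t(\psi)\big]
=\int_0^{s\wedge t}\!\int\br\zeta\varphi\br\zeta\psi\,R_{\nu_r}(d\zeta)\,dr,
\qquad\varphi,\psi\in\cc_0 .\]
This is the noise of \citet{rem}, where the independence is left implicit. The law of a
$\cc_0'$-valued process means the joint law of its pairings with elements of $\cc_0$. By
(A1), this determines the law of a continuous $\ch_1'$-valued process. Finally, consider
the condition
\begin{equation}\label{eq:Q}\tag{Q}
\int_0^tQ_{\nu^N_s}(\varphi)\,ds\longrightarrow\int_0^tQ_{\nu_s}(\varphi)\,ds
\quad\text{in probability, for all $t\le T$ and $\varphi\in\cc_0$.}
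\end{equation}

\begin{teo}\label{thm:clt}
Suppose that Assumptions \ref{as:A} and \ref{as:B} and \eqref{eq:ini} hold. Then each of
\textup{(a)} and \textup{(b)} implies \eqref{eq:Q}. Under \eqref{eq:Q}, $\sigma^N$
converges in distribution in $D(\ch_1')$ to a process $\sigma\in C([0,T],\ch_1')$, which is
the unique (in law) solution of \eqref{eq:sde} in $\cc_0'$.
\end{teo}

\begin{prop}\label{prop:nec}
Suppose that Assumptions \ref{as:A} and \ref{as:B} and \eqref{eq:ini} hold. If $\sigma^N$
converges in distribution in $D(\ch_1')$ to a solution of \eqref{eq:sde}, then
\eqref{eq:Q} holds.
\end{prop}

\subsection{Application to concrete type spaces}

In \citet{rem}, $\nu_t$ is introduced as the limit of $\nu^N_t$, so that
$\nu^N_0\Rightarrow\nu_0$. If $W$ is finite or $\mathbb Z^d$, every kernel is continuous.
Then (a) holds and the original statement needs no change. The same is true on any $W$ for
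the product initial conditions of Theorem~3 there, by (b). The information percolation
kernel $\lambda\delta_{(x+y,x+y)}$ on $\rr$ is continuous, so it also falls under (a). On a
continuous type space, however, \eqref{eq:Q} can fail.

\begin{ex}\label{ex:counter}
Let $W=[-1,1]$, $\Gamma=0$, $u(x)=1-x^2$ and
\[a(x,y)=\frac{(x-y)\,u(x)\,u(y)}{u(x)^2+u(y)^2},\qquad\text{with }0/0=0 .\]
This function is antisymmetric, bounded by $1$, and continuous in each variable separately.
Put $\alpha(x,y,z)=a(x,y)-a(y,z)$ and
\[\Lambda(x,y,z,\cdot)=\Big(\frac12+\frac\alpha4\Big)\delta_{(1,1)}
+\Big(\frac12-\frac\alpha4\Big)\delta_{(-1,-1)} .\]
The kernel is continuous in $z$ and has mass $1$. By antisymmetry,
$\int\Lambda\,d\mu^{\otimes3}$ does not depend on $\mu$, so the standing assumptions on the
rates in Section~2.2 of \citet{rem} hold. The terms involving $a$ also cancel in $J$:
\[J_{\mu_1,\mu_2}\varphi(z)=3\varphi(1)+3\varphi(-1)-\br{3\mu_1+\mu_2}\varphi-2\varphi(z).\]
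Let $\cc_0=\ch_1$ be the Sobolev space $H^2(-1,1)$, let the other five spaces of
\citet{rem} be $H^1(-1,1)$, and let all weights equal $1$. The measure
$\nu_0=\frac12(\delta_1+\delta_{-1})$ is stationary for \eqref{eq:kin}. Start
$\lceil N/2\rceil$ agents at $r=1-N^{-2}$ and the others at $-r$. Then
$\|\sigma^N_0\|_{\cc_2'}=O(N^{-1/2})$, and every hypothesis of the original theorem is
satisfied.

For $\varphi(x)=x$ we have
$Q_\mu(\varphi)=\int[4+(x+y)^2-2(x+y)\alpha]\,d\mu^{\otimes3}$. By antisymmetry,
\[Q_\mu(\varphi)=4+\iint\big[(x+y)^2+(x-y)\,a(x,y)\big]\,\mu(dx)\,\mu(dy),\]
so $Q_{\nu_s}(\varphi)=6$. The agents at $\pm r$ are those that have not yet interacted. One
given agent is in this state at time $t$ with probability $e^{-(2N-2)t/N}$, and two given
agents with probability $e^{-(4N-6)t/N}$. Hence $m_\pm=\nu^N_t(\{\pm r\})\to e^{-2t}/2$ in
probability. Since $(x-y)a(x,y)\ge0$ and $a(r,-r)=r$,
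\[\inf_{s\le t}Q_{\nu^N_s}(\varphi)\ge4+2r^2+4r^2m_+m_-\longrightarrow6+e^{-4t}.\]
Thus \eqref{eq:Q} fails. By Proposition~\ref{prop:nec}, $\sigma^N$ does not converge to the
solution of \eqref{eq:sde}.
\end{ex}

\section{Proofs of the Results}\label{sec:proofs}

Constants $C$ may change from line to line, but never depend on $N$. We write $\pv M$ for
the predictable quadratic variation of a martingale $M$.

\subsection{Preliminary computations and proof of Theorem \ref{thm:lln}}

For a measurable function $F$ on $\cp$, let $\Delta F(\mu,\zeta)=F(\mu+\zeta/N)-F(\mu)$.
Compensating the jumps of $F(\nu^N_t)$ shows that
\begin{equation}\label{eq:dyn}
F(\nu^N_t)-F(\nu^N_0)-N\int_0^t\!\int\Delta F(\nu^N_s,\zeta)\,R^N_{\nu^N_s}(d\zeta)\,ds
\end{equation}
is a square integrable martingale with predictable quadratic variation
$N\int_0^t\int(\Delta F)^2\,dR^N_{\nu^N_s}\,ds$, provided the latter has finite mean.

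\begin{proof}[Proof of Theorem \ref{thm:lln}]
For $f\in\cf_k$, let $F(\mu)=\br{\mu^{\otimes k}}f$ and $e^N_t(f)=F(\nu^N_t)-F(\nu_t)$. The
derivative of $F$ at $\mu$ in the direction $B(\mu)$ is
$\br{\mu^{\otimes(k+2)}}{\cl f}$, where
\[\cl f(x_1,\dots,x_k,y,z)=\sum_{j=1}^k\big[\Gamma f_j(x_j;z)+\Lambda f_j(x_j,y;z)\big]\]
and $f_j$ is $f$ as a function of its $j$-th variable, the others being frozen. In both
cases (a) and (b), $\cl f\in\cf_{k+2}$ and $\|\cl f\|_\infty\le2ck\|f\|_\infty$. Also,
$N\Delta F$ is bounded and differs by $O(1/N)$ from the derivative of $F$ in the direction
$\zeta$. So \eqref{eq:kin}, \eqref{eq:dyn} and Doob's inequality give
\[e^N_t(f)=e^N_0(f)+\int_0^te^N_s(\cl f)\,ds+\ep^N_t,\qquad
\ee\sup_{t\le T}|\ep^N_t|=O(N^{-1/2}).\]

Let $u_t(f)=\limsup_N\ee\sup_{s\le t}|e^N_s(f)|\le2\|f\|_\infty$. We have $u_0=0$, by the
continuity of $F$ in case (a) and by a variance computation in case (b). Suppose that $u_r$
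vanishes on every $\cf_k$. Then Fatou's Lemma gives $u_t(f)\le\int_r^tu_s(\cl f)\,ds$ for
$t\ge r$. Iterating $n$ times,
\[u_t(f)\le2\|\cl^nf\|_\infty\frac{(t-r)^n}{n!}
\le2\|f\|_\infty\binom{n+k-1}{n}\big(4c(t-r)\big)^n .\]
If $t-r<1/(4c)$, the right side tends to $0$ as $n\to\infty$. This step length does not
depend on $k$, so finitely many steps give $u_T=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

We use the martingale central limit theorem in $\rr^n$ \citep[Theorem~7.1.4]{ek}, in the
following form. Let $M^N$ be square integrable $\rr^n$-valued martingales starting at $0$,
with continuous predictable covariation matrices. Suppose that these matrices converge in
probability, at each time $t$, to a continuous deterministic $\Sigma(t)$, and that
$\ee\sup_t|M^N_t-M^N_{t-}|^2\to0$. Then $M^N$ converges in distribution in $D(\rr^n)$ to
the continuous centered Gaussian process with independent increments and covariance
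$\Sigma$.

The passage to infinite dimensions rests on the next lemma.

\begin{lem}\label{lem:lift}
Let $Y^N$ be c\`adl\`ag processes in $\ch_3'$ with $\|Y^N\|^*_{\cc_2'}=O_P(1)$. Suppose
that for all $\varphi_1,\dots,\varphi_n\in\cc_0$, the process
$(\br{Y^N}{\varphi_j})_{j\le n}$ converges in distribution in $D(\rr^n)$ to a continuous
process. Then $Y^N$ converges in distribution in $D(\ch_1')$ to a continuous process.
\end{lem}

\begin{proof}
By density, $\ch_1$ has an orthonormal basis contained in $\cc_0$. Let $P_n$ be the
projection onto its first $n$ vectors, and let $\ep_n$ be the norm of
$I-P_n:\ch_1\to\cc_2$. A bounded sequence $\psi_n\in\ker P_n$ tends to $0$ weakly in
$\ch_1$, hence strongly in $\cc_2$ by compactness. So $\ep_n\to0$. Moreover,
\[\|Y^N-P_n^*Y^N\|^*_{\ch_1'}\le\ep_n\|Y^N\|^*_{\cc_2'} .\]
Thus the Prohorov distance between the laws of $Y^N$ and $P_n^*Y^N$ tends to $0$ as
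$n\to\infty$, uniformly in $N$. For fixed $n$, the laws of $P_n^*Y^N$ converge to a law
carried by continuous paths. Hence the laws of $Y^N$ form a Cauchy sequence. They converge
because the Prohorov metric over a complete separable space is complete
\citep[Theorem~3.1.7]{ek}. The limit is also a limit of laws carried by the closed set
$C([0,T],\ch_1')$, so it is carried by that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We will not use \eqref{eq:Q} until Step~4.

\medskip\noindent\textbf{Step 1. Moments.}
The kernels have bounded mass, so (B1) remains true with $\rho^2\wedge K$ in place of
$\rho^2$, with a constant independent of $K\in[1,\infty]$. Therefore
\begin{equation}\label{eq:flux}
\int\br{|\zeta|}{\rho^2\wedge K}\,d(R_\mu+S_\mu)\le C\br\mu{\rho^2\wedge K}.
\end{equation}
Apply \eqref{eq:kin} and \eqref{eq:dyn} to the bounded test function $\rho^2\wedge K$, use
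Gronwall's Lemma, and let $K\to\infty$. This gives
$\sup_{N,t}\ee\br{\nu^N_t+\nu_t}{\rho^2}<\infty$.

By (A2), any signed measure $\xi$ with $\br{|\xi|}\rho<\infty$ defines an element of
$\ch_3'$ of norm at most $C\br{|\xi|}\rho$. Since $|\zeta|$ has mass at most $4$, both
$\|\zeta\|^2_{\ch_3'}$ and $|\br\zeta\varphi|^{2p}$, for fixed $\varphi\in\cc_0$, are at
most $C\br{|\zeta|}{\rho^2}$. Taking $K=\infty$ in \eqref{eq:flux}, we get
\begin{equation}\label{eq:mom}
\sup_{N,t}\ee\int\Big(\|\zeta\|^2_{\ch_3'}+|\br\zeta\varphi|^{2p}\Big)\,
d\big(R_{\nu^N_t}+S_{\nu^N_t}+R_{\nu_t}\big)<\infty .
\end{equation}
By dominated convergence, \eqref{eq:kin} extends to all test functions in $\ch_3$. So
$t\mapsto\nu_t$ is Lipschitz in $\ch_3'$, and $\sigma^N$ is c\`adl\`ag there.

Now assume (a) or (b), and let $\varphi\in\cc_0$. For finite $K$ we have
$\int(\br\zeta\varphi^2\wedge K)\,dR_\mu=\br{\mu^{\otimes3}}{f_K}$ with $f_K\in\cf_3$. This
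differs from $Q_\mu(\varphi)$ by at most $K^{1-p}\int|\br\zeta\varphi|^{2p}\,dR_\mu$. Hence
\eqref{eq:Q} follows from Theorem~\ref{thm:lln} and \eqref{eq:mom}, on letting
$N\to\infty$ and then $K\to\infty$.

\medskip\noindent\textbf{Step 2. A bound in $\cc_2'$.}
Define c\`adl\`ag processes in $\ch_3'$ by
\begin{gather*}
M^N_t=\sqrt N\Big(\nu^N_t-\nu^N_0-\int_0^t\!\int\zeta\,R^N_{\nu^N_s}(d\zeta)\,ds\Big),\\
X^N_t=\sigma^N_0+M^N_t-\frac1{\sqrt N}\int_0^t\!\int\zeta\,S_{\nu^N_s}(d\zeta)\,ds .
\end{gather*}
By \eqref{eq:mom}, the last term of $X^N$ is $O_P(N^{-1/2})$ in $\ch_3'$, uniformly in $t$.
By \eqref{eq:dyn}, $M^N(\varphi)$ is a square integrable martingale for $\varphi\in\ch_3$,
with
\begin{equation}\label{eq:bracket}
\pv{M^N(\varphi)}_t=\int_0^t\!\int\br\zeta\varphi^2\,dR^N_{\nu^N_s}\,ds
=\int_0^tQ_{\nu^N_s}(\varphi)\,ds+O_P(N^{-1}).
\end{equation}
Summing Doob's inequality over an orthonormal basis of $\ch_3$ gives
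\[\ee\big(\|M^N\|^*_{\ch_3'}\big)^2
\le4\,\ee\int_0^T\!\int\|\zeta\|^2_{\ch_3'}\,dR_{\nu^N_s}\,ds\le C .\]
With \eqref{eq:ini}, this shows that $\|X^N\|^*_{\cc_2'}=O_P(1)$.

Telescoping the differences of tensor powers in $B(\mu_1)-B(\mu_2)$ gives
$\br{B(\mu_1)-B(\mu_2)}\varphi=\br{\mu_1-\mu_2}{J_{\mu_1,\mu_2}\varphi}$. Hence
\begin{equation}\label{eq:exact}
\br{\sigma^N_t}\varphi=\br{X^N_t}\varphi
+\int_0^t\br{\sigma^N_s}{J_{\nu^N_s,\nu_s}\varphi}\,ds,\qquad\varphi\in\cc_2 .
\end{equation}
Take the supremum over the unit ball of $\cc_2$. By (B2) and Gronwall's Lemma,
\begin{equation}\label{eq:apriori}
\|\sigma^N\|^*_{\cc_2'}\le e^{CT}\|X^N\|^*_{\cc_2'}=O_P(1).
\end{equation}

\medskip\noindent\textbf{Step 3. The linear map.}
By (B3) and Step~1, $t\mapsto J_t$ is continuous in the operator norm of $\cc_0$. So for
$x\in D(\cc_0')$ we may define the Bochner integral $(Vx)_t=\int_0^tJ_s^*x_s\,ds$. By (B2),
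\[\|V^nx\|^*_{\cc_0'}\le\frac{C^nT^{n-1}}{(n-1)!}\int_0^T\|x_s\|_{\cc_0'}\,ds,\qquad n\ge1 .\]
Therefore $I-V$ has the inverse $\Phi=\sum_{n\ge0}V^n$, which is bounded for the uniform
norm. Moreover, $V$ and $\Phi-I$ take values in continuous paths, and they are bounded from
the $L^1$ norm to the uniform norm. Skorohod convergence implies $L^1$ convergence, so
$I-V$ and $\Phi$ are continuous on $D(\cc_0')$.

Now replace $J_{\nu^N_s,\nu_s}$ by $J_s$ in \eqref{eq:exact}. Since
$\nu^N_s-\nu_s=\sigma^N_s/\sqrt N$, (B3) and \eqref{eq:apriori} give
\begin{equation}\label{eq:key}
\|(I-V)\sigma^N-X^N\|^*_{\cc_0'}\le\frac{C}{\sqrt N}\big(\|\sigma^N\|^*_{\cc_2'}\big)^2
=O_P(N^{-1/2}).
\end{equation}

\medskip\noindent\textbf{Step 4. Convergence of the noise.}
For $\varphi\in\cc_0$, the martingale $M^N(\varphi)$ jumps by $\br\zeta\varphi/\sqrt N$ at
rate $NR^N_{\nu^N_s}(d\zeta)$. So \eqref{eq:mom} gives
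\begin{equation}\label{eq:jumps}
\ee\sum_{t\le T}\big|M^N_t(\varphi)-M^N_{t-}(\varphi)\big|^{2p}\le CN^{1-p}\longrightarrow0 .
\end{equation}
Fix $\varphi_1,\dots,\varphi_n\in\cc_0$. By \eqref{eq:jumps}, \eqref{eq:bracket},
\eqref{eq:Q} and polarization, the martingale central limit theorem applies to
$(M^N(\varphi_j))_{j\le n}$. The limit has the law prescribed for $(Z(\varphi_j))_{j\le n}$.

The theorem still applies, with the same limit, after conditioning on
$(\br{\sigma^N_0}{\varphi_j})_{j\le n}\in A$, where $A$ is any continuity set of positive
mass for the limiting initial law. Indeed, these are time-zero events whose probabilities
stay away from $0$ for large $N$. Hence the initial values and the martingales converge
jointly, to independent limits. Lemma~\ref{lem:lift} now shows that $X^N\Rightarrow X$ in
$D(\ch_1')$, where $X$ is continuous and has the law prescribed for $\sigma_0+Z$.

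\medskip\noindent\textbf{Step 5. Conclusion.}
By \eqref{eq:key}, $\|\sigma^N-\Phi X^N\|^*_{\cc_0'}\to0$ in probability. The continuous
mapping theorem then gives
\[\sigma^N\Rightarrow\Phi X\quad\text{in }D(\cc_0').\]
(The space $\cc_0'$ need not be separable, but all these paths lie in continuous images of
the separable space $D(\ch_1')$.) As $\Phi X$ is continuous, \eqref{eq:apriori} and
Lemma~\ref{lem:lift} show that $\sigma^N$ converges in distribution in $D(\ch_1')$ to a
continuous process $\sigma$. Viewed in $\cc_0'$, this process has the law of $\Phi X$. Thus
$(I-V)\sigma$ has the law of $X$, which says that $\sigma$ solves \eqref{eq:sde}.

Conversely, any solution of \eqref{eq:sde} is continuous in $\cc_0'$ and so equals
$\Phi x$, with $x=\sigma_0+Z$. For $\varphi\in\cc_0$,
\[\br{(\Phi x)_t}\varphi=\br{x_t}\varphi+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}
\br{x_{s_1}}{J_{s_1}\cdots J_{s_n}\varphi}\,ds_1\cdots ds_n .\]
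The integrals are limits of Riemann sums, so the law of $x$ determines that of the
solution.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}

Fix $\varphi\in\cc_0$ and write $M=M^N(\varphi)$. The estimates \eqref{eq:bracket},
\eqref{eq:key} and \eqref{eq:jumps} do not rely on \eqref{eq:Q}. If $\sigma^N$ converges to
a solution of \eqref{eq:sde}, then \eqref{eq:key} and the continuity of $I-V$ give
$M\Rightarrow Z(\varphi)$ in $D(\rr)$.

When martingales converge in distribution and their largest jumps are bounded in $L^1$,
they converge jointly with their quadratic variations \citep[Corollary~VI.6.30]{js}. By
\eqref{eq:jumps} this applies here, so $[M]_t\to\int_0^tQ_{\nu_s}(\varphi)\,ds$ in
probability. The martingale $[M]-\pv M$ has finite variation, and its jumps are
$(M_s-M_{s-})^2$. Since $1<p\le2$, the Burkholder--Davis--Gundy inequality and
\eqref{eq:jumps} give
\[\ee\big|[M]_t-\pv M_t\big|^p\le C\,\ee\Big(\sum_{s\le t}(M_s-M_{s-})^4\Big)^{p/2}
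\le C\,\ee\sum_{s\le t}|M_s-M_{s-}|^{2p}\longrightarrow0 .\]
Now \eqref{eq:Q} follows from \eqref{eq:bracket}. \qed

\end{document}
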